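\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QG}{\mathbb{G}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ch}{\operatorname{CPTPCov}}

\begin{document}

\title{Covariant quantum channels beyond Kac type}
\author{Claude}
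\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Youn determined the extreme covariant channels between irreducible representations of a compact quantum group, assuming Kac type and a multiplicity-free fusion rule. We study these channels without either assumption. The ratio of quantum to classical dimension decides whether Clebsch-Gordan maps can still serve as the extreme points. For the non-Kac free orthogonal, free unitary and quantum automorphism groups we classify the irreducibly covariant channels completely. In particular, there is exactly one $SU_q(2)$-covariant channel from the $k$-th to the $l$-th irreducible representation whenever $k\le l$, which settles the case left open by Lee and Youn. For the $q$-deformation of any simply connected semisimple compact Lie group we prove existence and uniqueness when the highest weight of the output is far from the walls, and uniqueness for every irreducible output when $q$ is transcendental.
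\end{abstract}

\maketitle

\section{Introduction}

A symmetry requirement often turns the large convex set of quantum channels into one that can be described completely. Here a channel is a completely positive (CP) and trace-preserving (TP) map $\Phi:B(H_u)\to B(H_v)$. The symmetry is given by unitary representations $u,v$ of a compact group, and $\Phi$ is called covariant if it intertwines the two conjugation actions. The same definition makes sense for a compact quantum group $\QG$, and we write $\Ch_\QG(u,v)$ for the resulting convex set.

For irreducible $u$ and $v$ its extreme points were found by Al Nuwairan for $SU(2)$ \cite{AN14}, and finite groups were studied in \cite{MSD17}. See also \cite{DA04,MT25} for groups and \cite{BCLY20} for a construction of channels from quantum groups. The main theorem of Lee and Youn \cite[Theorem 4.6]{LY20} concerns irreducible representations $\alpha,\beta$ of $\QG$ such that $\bar\alpha\otimes\beta$ is multiplicity-free. It says that the Clebsch-Gordan maps (CG-maps) generate the cone of covariant CP maps, and that they are the extreme points of $\Ch_\QG(\alpha,\beta)$ {\em if $\QG$ is of Kac type}.

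The multiplicity-free assumption can be removed by Verdon's covariant Stinespring theorem \cite{V21}. However, a channel in \cite{V21} preserves a $\QG$-invariant functional, and outside the Kac case the trace is not invariant. So that theorem does not determine the covariant channels in the usual sense. What was known about them is mostly negative. For $SU_q(2)$ there is none from $u^k$ to $u^l$ if $k>l$, and only the identity if $k=l$ \cite[Corollary 6.6]{LY20}. The case $k<l$ is stated as open in \cite[Remark 6.7]{LY20}.

Our purpose is to go past the Kac type assumption. Let $\kappa_\alpha$ be the quantum dimension of $\alpha$ divided by its classical dimension. For arbitrary $\QG$ and arbitrary multiplicities, $\Ch_\QG(\alpha,\beta)$ is empty if $\kappa_\alpha>\kappa_\beta$. If $\kappa_\alpha=\kappa_\beta$, its extreme points are the CG-maps whose environment $\gamma$ has $\kappa_\gamma=1$ (Theorem \ref{thm-general}). In every case the convex set depends only on the representation category and the classical dimensions (Theorem \ref{thm-monoidal}).

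Most of the paper concerns the range $\kappa_\alpha<\kappa_\beta$, where no CG-map is a channel. We obtain a complete answer for the non-Kac members of the three families $O_F^+$, $U_F^+$ and ${\rm Aut}^+(B,\psi)$ of free quantum groups, the first of which contains $SU_q(2)$. Their irreducible representations are labelled by integers or by words. {\em There is exactly one covariant channel from $\alpha$ to $\beta$ if $\alpha\le\beta$, respectively if $\alpha$ is a prefix of $\beta$, and there is none otherwise.} Existence is decided for all reducible representations as well (Theorem \ref{thm-free}). For $SU_q(2)$ and $k<l$ the channel has a closed formula, and every CG-map occurs in it with a strictly positive coefficient.

This rigidity extends to the $q$-deformations $G_q$ of higher rank, where multiplicities are unbounded. For every $0<q<1$ and every input $u$, there is exactly one covariant channel from $u$ to each irreducible representation whose highest weight is far enough from the walls (Theorem \ref{thm-deep}). For an arbitrary irreducible output, there is at most one covariant channel from any input, unless $q$ lies in a finite set of algebraic numbers (Theorem \ref{thm-generic}). We do not know whether these exceptional values occur, and we do not decide existence near the walls in general.

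Section 2 fixes notation, and Section 3 contains the results valid for all compact quantum groups. Free quantum groups are treated in Section 4 and $q$-deformations in Section 5. Section 6 gives the formula for $SU_q(2)$, a multiplicity-free example in which the covariant channels form a cube, and an obstruction for $SU_q(3)$.

\section{Preliminaries}

\subsection{Compact quantum groups}

We follow the conventions of \cite{LY20} and refer to \cite{NT13} for the general theory. Let $\Pol(\QG)$ be the Hopf $*$-algebra of $\QG$, with comultiplication $\Delta$, counit $\epsilon$ and Haar state $h$. All representations $u=(u_{ij})\in B(H_u)\otimes\Pol(\QG)$ are unitary and finite dimensional. We put $n_u=\dim H_u$ and $\End(u)=\Hom(u,u)$, and $u\otimes v$ is the representation with entries $u_{ij}v_{kl}$. A class $\alpha\in\Irr(\QG)$ is identified with a representative $u^\alpha$. The usual trace is $\Tr$ and the normalized trace is $\tr$.

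Each $u$ has a canonical positive invertible operator $Q_u$, with $d_u=\Tr Q_u=\Tr Q_u^{-1}$ the quantum dimension. We have $Q_{u\otimes v}=Q_u\otimes Q_v$, and $AQ_u=Q_vA$ for $A\in\Hom(u,v)$. We always choose an orthonormal basis with $Q_ue_i=r_ie_i$. The conjugate representation is then $\bar u=((r_i/r_j)^{1/2}u_{ij}^*)$, and $Q_{\bar u}=Q_u^{-1}$. For irreducible $u$ we have $h(u_{ij}u_{ij}^*)=r_j/d_u$. Put
\[\kappa_u=d_u/n_u.\]
Since $2d_u=\Tr(Q_u+Q_u^{-1})$, we have $\kappa_u\ge1$, with equality exactly when $Q_u=1$. Kac type means that equality holds for all $u$.

The vectors
\[t_u=\sum_ir_i^{1/2}e_i\otimes e_i\in\Hom(1,u\otimes\bar u),\quad s_u=\sum_ir_i^{-1/2}e_i\otimes e_i\in\Hom(1,\bar u\otimes u)\]
form a standard solution of the conjugate equations. If $p\in\End(u\otimes v)$ is the projection onto a subrepresentation $w$, then
\begin{align}
(\id\otimes\Tr)(p(1\otimes Q_v))&=(d_w/d_u)1&&\text{if $u$ is irreducible},\label{eq-right}\\
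(\Tr\otimes\id)(p(Q_u^{-1}\otimes1))&=(d_w/d_v)1&&\text{if $v$ is irreducible}.\label{eq-left}
\end{align}
Indeed, the left-hand sides are compressions of $p\otimes1$ by $1\otimes t_v$ and of $1\otimes p$ by $s_u\otimes1$, hence scalars. The scalars are found by applying $\Tr(Q_u\,\cdot)$ and $\Tr(Q_v^{-1}\,\cdot)$.

\subsection{Covariant maps and their Choi-Jamio{\l}kowski matrices}

The formula $\Ad_u(X)=u(X\otimes1)u^*$ makes $B(H_u)$ a right $\Pol(\QG)$-comodule. A linear map $\Phi:B(H_u)\to B(H_v)$ is {\em covariant} if it is a comodule map, and $\Cov(u,v)$ denotes the space of these maps. Examples are $X\mapsto X\otimes1$ from $B(H_u)$ to $B(H_{u\otimes w})$, and $X\mapsto AXA^*$ for an intertwiner $A$. If $v$ is irreducible, then $\Phi(1)$ is a scalar for every $\Phi\in\Cov(u,v)$.

The map $J_u(X)=(X\otimes1)t_u$ identifies the comodule $B(H_u)$ with $u\otimes\bar u$. It is unitary for the inner product $\la X,Y\ra_u=\Tr(Q_uX^*Y)$.

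We use the rescaled Choi-Jamio{\l}kowski matrix
\[Z_\Phi=(\id\otimes\Phi)(s_us_u^*)=\sum_{i,j}(r_ir_j)^{-1/2}e_{ij}\otimes\Phi(e_{ij}).\]
By \cite[Theorem 3.5]{LY20}, $\Phi\mapsto Z_\Phi$ is a linear bijection from $\Cov(u,v)$ onto $\End(\bar u\otimes v)$. The map $\Phi$ is CP if and only if $Z_\Phi\ge0$, and it is TP if and only if
\begin{equation}\label{eq-TP}
(\id\otimes\Tr)(Z_\Phi)=Q_u^{-1}.
\end{equation}

\subsection{Free quantum groups}\label{sec-free}

By a {\em non-Kac free quantum group} we mean a member of one of the following families.

\smallskip
(O) A free orthogonal quantum group $O_F^+$, with $F\bar F=\pm1$, that is not of Kac type. This includes $SU_q(2)$ for $0<q<1$. The irreducible representations are $u^k$, $k\ge0$, and $u^k\otimes u^l\cong u^{|k-l|}\oplus u^{|k-l|+2}\oplus\dots\oplus u^{k+l}$ \cite{B96}.

(U) A free unitary quantum group $U_F^+$, with $F$ positive, invertible, diagonal and not scalar. Its Hopf $*$-algebra is universal for the condition that $u$ and $F(u_{ij}^*)F^{-1}$ are unitary. The irreducible representations $u^x$ are labelled by words in two letters $a,\bar a$, with $u^a=u$. The word $\bar x$ is obtained by reversing $x$ and exchanging the letters, and $u^x\otimes u^y\cong\bigoplus_{x=x'z,\,y=\bar zy'}u^{x'y'}$ \cite{B97}.

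(A) A quantum automorphism group ${\rm Aut}^+(B,\psi)$ \cite{W98}, where $B$ is a $C^*$-algebra with $4\le\dim B<\infty$ and $\psi$ is a non-tracial $\delta$-form. It is universal for $\psi$-preserving coactions on $B$. The irreducible representations are $u^k$, $k\ge0$, with $u^k\otimes u^l\cong\bigoplus_{j=|k-l|}^{k+l}u^j$, and the representation on $L^2(B,\psi)$ is $u^0\oplus u^1$ \cite{B02}.

\smallskip
Let $\preceq$ be the usual order in cases (O) and (A), and the prefix order in case (U). The comodules $B(H_\beta)$, $\beta\in\Irr(\QG)$, are multiplicity-free. In the three cases they are
\begin{equation}\label{eq-types}
B(H_k)\cong\bigoplus_{j\le k}u^{2j},\qquad B(H_x)\cong\bigoplus_{y\preceq x}u^{y\bar y},\qquad B(H_k)\cong\bigoplus_{j\le2k}u^j.
\end{equation}

\subsection{The $q$-deformed quantum groups $G_q$}

Let $G$ be a simply connected semisimple compact Lie group with complexified Lie algebra $\mathfrak g$, simple roots $\alpha_i$ and half-sum of positive roots $\rho$. Let $0<q<1$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. A representation $u$ of $G_q$ gives a representation $\pi_u$ of $U_q(\mathfrak g)$. As in \cite[Section 2.4]{NT13}, the generators satisfy $K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j$, and the coproducts of $E_i$ and $F_i$ are $E_i\otimes1+K_i\otimes E_i$ and $F_i\otimes K_i^{-1}+1\otimes F_i$. Omitting $\pi_u$, the action on $B(H_u)$ corresponding to $\Ad_u$ is therefore
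\begin{equation}\label{eq-action}
E_i\triangleright X=E_iX-K_iXK_i^{-1}E_i,\qquad F_i\triangleright X=(F_iX-XF_i)K_i.
\end{equation}

The set $\Irr(G_q)$ is the set of dominant weights, with the classical weight multiplicities and fusion rules. The operator $Q_u$ acts on vectors of weight $\nu$ by $q^{\pm2(\nu,\rho)}$, with a fixed sign that plays no role below. In a tensor product of two irreducible representations, the product of a highest and a lowest weight vector, in either order, is cyclic.

We write $\mu\to\infty$ if $\min_i(\mu,\alpha_i)\to\infty$, and $\mu\gg0$ if this minimum is sufficiently large. The Weyl formulas $n_\mu=\prod_{\alpha>0}\frac{(\mu+\rho,\alpha)}{(\rho,\alpha)}$ and $d_\mu=\prod_{\alpha>0}\frac{[(\mu+\rho,\alpha)]}{[(\rho,\alpha)]}$ give, for each fixed weight $\nu$,
\begin{equation}\label{eq-ratios}
n_{\mu+\nu}/n_\mu\to1,\qquad d_{\mu+\nu}/d_\mu\to q^{-2(\nu,\rho)}\qquad(\mu\to\infty).
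\end{equation}
Finally, if $w$ has weight multiplicities $m_\nu$, then the character formula gives
\begin{equation}\label{eq-stable}
w\otimes u^\mu\cong\bigoplus_\nu(u^{\mu+\nu})^{\oplus m_\nu}\qquad(\mu\gg0).
\end{equation}

\section{Clebsch-Gordan maps and the structure of $\QG$-covariant channels}

In this section $\QG$ is arbitrary. For $\alpha,\beta,\gamma\in\Irr(\QG)$ and an isometry $w\in\Hom(\alpha,\beta\otimes\gamma)$, the {\em CG-map with environment $\gamma$} is
\[\Phi_w(X)=(\id\otimes\Tr)\big(wXw^*(1\otimes Q_\gamma)\big),\qquad X\in B(H_\alpha).\]
The next proposition is \cite[Theorem 4.5]{LY20} with multiplicities allowed. It is essentially contained in \cite{V21}, and we include the short proof.

\begin{prop}\label{prop-CG}
We have $Z_{\Phi_w}=(d_\alpha/d_\gamma)p$, where $p\in\End(\bar\alpha\otimes\beta)$ is a minimal projection onto a copy of $\bar\gamma$. Every minimal projection arises in this way. Moreover, $\Phi_w(1)=(d_\alpha/d_\beta)1$.
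\end{prop}

\begin{proof}
Frobenius reciprocity is the linear bijection
\[w\mapsto\hat w=(1\otimes1\otimes t_\gamma^*)(1\otimes w\otimes1)(s_\alpha\otimes1)\]
from $\Hom(\alpha,\beta\otimes\gamma)$ onto $\Hom(\bar\gamma,\bar\alpha\otimes\beta)$. Since $\Phi_w(X)=(1\otimes t_\gamma^*)(wXw^*\otimes1)(1\otimes t_\gamma)$, we get $Z_{\Phi_w}=\hat w\hat w^*$. This is a positive multiple of a minimal projection, and all minimal projections occur.

From $(Q_\beta\otimes Q_\gamma)w=wQ_\alpha$ we get $\Tr(Q_\beta\Phi_w(X))=\Tr(Q_\alpha X)$, that is, $(\id\otimes\Tr)(Z_{\Phi_w}(1\otimes Q_\beta))=1$. Now \eqref{eq-right} gives the constant. The last claim follows from \eqref{eq-left}, because $\Phi_w(1)=(\Tr\otimes\id)(Z_{\Phi_w}(Q_\alpha\otimes1))$.
\end{proof}

\begin{thm}\label{thm-general}
Let $\QG$ be a compact quantum group and $\alpha,\beta\in\Irr(\QG)$.
\begin{enumerate}
\item If $\kappa_\alpha>\kappa_\beta$, then $\Ch_\QG(\alpha,\beta)$ is empty.
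\item If $\kappa_\alpha=\kappa_\beta$, then its extreme points are exactly the CG-maps whose environment satisfies $\kappa_\gamma=1$. It is empty if there is no such CG-map.
\item If $\kappa_\alpha<\kappa_\beta$, then it contains no CG-map.
\item In all cases, $\Phi\in\Ch_\QG(\alpha,\beta)$ is extreme if and only if $\id\otimes\Tr$ is injective on $p\End(\bar\alpha\otimes\beta)p$, where $p$ is the support projection of $Z_\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be a covariant channel. Diagonalizing $Z_\Phi$ and using Proposition \ref{prop-CG}, we write $\Phi=\sum_ja_j\Phi_{w_j}$ with $a_j>0$ and environments $\gamma_j$. The identities $\Tr Z_\Phi=d_\alpha$ and $\Tr\Phi(1)=n_\alpha$ become
\[\sum_j\frac{a_j}{\kappa_{\gamma_j}}=1,\qquad\sum_ja_j=\frac{\kappa_\beta}{\kappa_\alpha}.\]
Hence $\kappa_\beta\ge\kappa_\alpha$, with equality only if $\kappa_{\gamma_j}=1$ for all $j$ and $\sum_ja_j=1$. Conversely, a CG-map with $Q_\gamma=1$ is clearly TP, and it spans an extreme ray of the cone of covariant CP maps. This proves (1) and (2). Statement (3) follows from $\Tr\Phi_w(1)=n_\alpha\kappa_\alpha/\kappa_\beta$.

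For (4), note that a self-adjoint $Y$ satisfies $Z_\Phi\pm\varepsilon Y\ge0$ for some $\varepsilon>0$ exactly when $Y=pYp$. The claim follows from \eqref{eq-TP}, since the kernel of $\id\otimes\Tr$ is closed under adjoints.
\end{proof}

\begin{rem}
Part (2) contains \cite[Theorem 4.6(4)]{LY20}, where all the numbers $\kappa$ equal $1$. Its proof extends that of \cite[Proposition 6.5(2)]{LY20}. Part (4) is the usual perturbation criterion \cite{C75,DA04}.
\end{rem}

Channels that preserve the invariant functional are transported by any unitary monoidal equivalence \cite{V24}. Condition \eqref{eq-TP} is not an equation between intertwiners, but it can be replaced by two scalar equations that involve nothing more than the classical dimensions. For $\Phi\in\Cov(u,v)$ put $\ell(\Phi)=\Tr Z_\Phi$, and let $\Phi^\dagger\in\Cov(v,u)$ be the adjoint for the inner products $\la\cdot,\cdot\ra_u$ and $\la\cdot,\cdot\ra_v$.

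\begin{thm}\label{thm-monoidal}
A map $\Phi\in\Cov(u,v)$ is TP if and only if $\ell(\Phi\Phi^\dagger)=\ell(\Phi)=d_u$. Consequently, a unitary monoidal equivalence of compact quantum groups that preserves classical dimensions induces affine bijections between the corresponding sets of covariant channels.
\end{thm}

\begin{proof}
Since $\Tr X=\la Q_u^{-1},X\ra_u$, the map $\Phi$ is TP if and only if $\Phi^\dagger(Q_v^{-1})=Q_u^{-1}$. Moreover, $\ell(\Phi)=\Tr\Phi(Q_u^{-1})=\la Q_v^{-1},\Phi(Q_u^{-1})\ra_v$. So a TP map satisfies both equations, and the converse follows from
\[\|\Phi^\dagger(Q_v^{-1})-Q_u^{-1}\|_u^2=\ell(\Phi\Phi^\dagger)-2\,{\rm Re}\,\ell(\Phi)+d_u.\]

Identify $\Phi$ with $\tilde\Phi=J_v\Phi J_u^{-1}\in\Hom(u\otimes\bar u,v\otimes\bar v)$. This respects compositions and adjoints, and evaluation on basis vectors gives
\[Z_\Phi=(1\otimes1\otimes s_v^*)(1\otimes\tilde\Phi\otimes1)(s_u\otimes1\otimes1).\]
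A unitary monoidal equivalence sends standard solutions to standard solutions, which are unique up to unitary equivalence. It therefore respects $\Phi\mapsto Z_\Phi$, and hence complete positivity. The restriction of $\Tr$ to an algebra $\End(w)$ is determined by its values on minimal projections, which are classical dimensions. So $\ell$ is preserved too.
\end{proof}

\section{Covariant channels for free quantum groups}

We begin with two tools that apply to every $\QG$, one for uniqueness and one for existence. The first records how the trace moves under the action. It is a variant of the symbol maps used in \cite{INT06}.

\begin{defn}
For a representation $u$ we define $T_u:B(H_u)\to\Pol(\QG)$ by $T_u=(\Tr\otimes\id)\Ad_u$, and we denote its range by $\R_u$.
\end{defn}

We have $\Delta T_u=(T_u\otimes\id)\Ad_u$ and $\epsilon T_u=\Tr$. Thus $\R_u$ is a quotient comodule of $B(H_u)$, and $\Tr$ vanishes on the subcomodule $\ker T_u$. Directly from the definition,
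\begin{equation}\label{eq-tensor}
\R_{u\oplus v}=\R_u+\R_v,\qquad T_{w\otimes u}(e_{jl}\otimes X)=\sum_iw_{ij}T_u(X)w_{il}^*.
\end{equation}

\begin{lem}\label{lem-T}
\begin{enumerate}
\item If $\Phi\in\Cov(u,v)$ is TP, then $T_v\Phi=T_u$. In particular $\R_u\subseteq\R_v$, and there is at most one such $\Phi$ when $T_v$ is injective.
\item If $Q_w\ne1$, then $\sum_{k\ge1}\R_{w^{\otimes k}}$ is infinite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $T_v\Phi=((\Tr\circ\,\Phi)\otimes\id)\Ad_u=T_u$.

(2) Suppose that the sum $\R$ is finite dimensional. The algebra $\Pol(\QG)$ embeds in the reduced $C^*$-algebra, on which $h$ is faithful. By compactness there is $C>0$ with $|\epsilon(b)|\le Ch(b)$ for all $b\in\R$ that are positive in this $C^*$-algebra.

The smallest eigenvalue $r$ of $Q_w$ is less than $1$, because $\Tr Q_w=\Tr Q_w^{-1}$. For each $k$ there are an irreducible $\gamma\subseteq w^{\otimes k}$ and an index $j$ with $Q_\gamma e_j=r^ke_j$. The positive element $b=T_\gamma(e_{jj})=\sum_iu^\gamma_{ij}(u^\gamma_{ij})^*$ of $\R$ satisfies $\epsilon(b)=1$ and $h(b)=n_\gamma r^k/d_\gamma\le r^k$. This is impossible for large $k$.
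\end{proof}

The second tool stops a quantum random walk of the kind studied in \cite{Bi91,I02}. We attach a maximally mixed state, measure the irreducible component, and start again until the desired component appears.

\begin{lem}\label{lem-walk}
Let $\alpha,\beta\in\Irr(\QG)$ and let $w$ be a representation with $\beta\subseteq\alpha\otimes w$. Suppose that $\Ch_\QG(\delta,\alpha)\ne\emptyset$ for every irreducible $\delta\subseteq\alpha\otimes w$ other than $\beta$. Then $\Ch_\QG(\alpha,\beta)\ne\emptyset$.
\end{lem}

\begin{proof}
Choose isometries $v_j\in\Hom(\delta_j,\alpha\otimes w)$, with $\delta_j$ irreducible and $\sum_jv_jv_j^*=1$. For $\delta_j\ne\beta$ choose $\Psi_j\in\Ch_\QG(\delta_j,\alpha)$. Define covariant CP maps by
\[A(X)=\frac1{n_w}\sum_{\delta_j=\beta}v_j^*(X\otimes1)v_j,\qquad P(X)=\frac1{n_w}\sum_{\delta_j\ne\beta}\Psi_j\big(v_j^*(X\otimes1)v_j\big).\]
Then $\Tr A(X)+\Tr P(X)=\Tr X$. Since $\alpha$ is irreducible, $P(1)=c1$, and $c<1$ because $A(1)\ne0$. Thus $\|P\|=c<1$, and $\Phi=\sum_{m\ge0}AP^m$ is a covariant CP map. Finally,
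\[\Tr\Phi(X)=\sum_{m\ge0}\big(\Tr P^m(X)-\Tr P^{m+1}(X)\big)=\Tr X.\qedhere\]
\end{proof}

\begin{prop}\label{prop-exist}
For a non-Kac free quantum group and $\alpha\preceq\beta$, there is a covariant channel from $\alpha$ to $\beta$. Hence $\R_\alpha\subseteq\R_\beta$.
\end{prop}

\begin{proof}
By composition we may assume that $\beta$ is an immediate successor of $\alpha$. Let $w=u^1$ in cases (O) and (A), and let $w$ be given by the last letter of $\beta$ in case (U). Then $\beta\subseteq\alpha\otimes w$, and every other component is either $\alpha$ or the immediate predecessor of $\alpha$. The claim follows from Lemma \ref{lem-walk} by induction on $\alpha$.
\end{proof}

\begin{prop}\label{prop-inj}
For a non-Kac free quantum group, $T_\beta$ is injective for every $\beta\in\Irr(\QG)$.
\end{prop}

\begin{proof}
It suffices to show that every component listed in \eqref{eq-types} occurs in $\R_\beta$.

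{\em Case} (O). By Proposition \ref{prop-exist} the spaces $\R_k$ increase, so $\R_k=\R_{(u^1)^{\otimes k}}$. By \eqref{eq-tensor},
\[\R_{k+1}={\rm span}\Big\{\sum_iu^1_{ij}\,b\,(u^1_{il})^*:b\in\R_k,\ 1\le j,l\le n_1\Big\}.\]
If $\R_{k-1}=\R_k$ for some $k$, the sequence is therefore constant from there on, contrary to Lemma \ref{lem-T}(2). So $0\ne\R_0\subsetneq\dots\subsetneq\R_k$, and $\R_k$ has at least $k+1$ irreducible components. This is the number of components of $B(H_k)$.

\smallskip
The other two cases reduce to $SU_q(2)$. For a representation $y$ of $SU_q(2)$, let $\deg y$ be the largest label occurring in it. The degree is additive under tensor products. Given a Hopf $*$-homomorphism $\sigma:\Pol(\QG)\to\Pol(SU_q(2))$, write $\sigma(v)=(\sigma(v_{ij}))$, so that $\sigma(\R_v)=\R_{\sigma(v)}$. By case (O), $\R_y$ contains the label $2\deg y$. Since $\sigma$ is a map of $SU_q(2)$-comodules, we obtain:
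\begin{itemize}
\item[$(*)$] If $M\subseteq\Pol(\QG)$ is a subcomodule with $\sigma(M)\supseteq\R_y$, then $M$ has an irreducible component $\gamma$ with $\deg\sigma(\gamma)\ge2\deg y$.
\end{itemize}

To construct $\sigma$, let $D={\rm diag}(D_1,\dots,D_m)$ be positive and invertible with $D_1\ne D_2$. Choose $q\in(0,1)$, and order the basis of the fundamental representation of $SU_q(2)$, so that its $Q$-matrix is proportional to ${\rm diag}(D_1,D_2)$. Let $z$ be the direct sum of this representation and $m-2$ trivial ones. Then $D^{1/2}(z_{ij}^*)D^{-1/2}$ is unitary, and $\Ad_z$ preserves $\Tr(D\,\cdot)$.

\smallskip
{\em Case} (U). Take $D=F^2$, after reordering the basis. The universal property gives $\sigma$ with $\sigma(u^a)=z$. The tensor product of the letters of a word $x$ is the sum of $u^x$ and representations labelled by shorter words. By induction, $\deg\sigma(u^x)$ is the length of $x$. Applying $(*)$ to $M=\R_x$ and using \eqref{eq-types}, we find that $x\bar x$ occurs in $\R_x$. For each $y\preceq x$, it follows that $y\bar y$ occurs in $\R_y\subseteq\R_x$.

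\smallskip
{\em Case} (A). On some matrix block $M_m$ of $B$ we have $\psi=\Tr(D\,\cdot)$ with $D$ as above. Let $SU_q(2)$ act by $\Ad_z$ on this block and trivially on the others. The universal property gives $\sigma$. Let $w\cong u^0\oplus u^1$ be the representation on $L^2(B,\psi)$. Then $\deg\sigma(w)=2$, so $\deg\sigma(u^j)=2j$ by induction. Also $\R_k=\R_{w^{\otimes k}}$. As the spaces $\R_k$ increase, it suffices to find $u^{2k}$ and $u^{2k-1}$ in $\R_k$ for $k\ge1$. The first is given by $(*)$ with $M=\R_k$.

For the second, put $v=w^{\otimes(k-1)}$ and let $L_b$ be left multiplication by $b\in B$ on $L^2(B,\psi)$. The map $b\mapsto L_b$ is a comodule map into $B(H_w)$, because the coaction on $B$ is multiplicative. Hence
\[N=B(H_v)\otimes\{L_b:b\in B\}\]
is a subcomodule of $B(H_{v\otimes w})$ isomorphic to $v\otimes w\otimes\bar v$. Its components have labels at most $2k-1$. For $b\in M_m$ we have $\Tr L_b=m\Tr b$, so $\sigma T_w(L_b)=mT_z(b)$. By \eqref{eq-tensor},
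\[\sigma T_{v\otimes w}(X\otimes L_b)=m\,T_{\sigma(v)\otimes z}(X\otimes b),\qquad X\in B(H_v),\ b\in M_m.\]
Apply $(*)$ to $M=T_{v\otimes w}(N)\subseteq\R_k$ and $y=\sigma(v)\otimes z$, which has degree $2k-1$. We get a component $u^j$ of $M$ with $2j\ge2(2k-1)$, and so $j=2k-1$.
\end{proof}

\begin{thm}\label{thm-free}
Let $\QG$ be a non-Kac free quantum group and let $u,v$ be representations of $\QG$. The following are equivalent.
\begin{enumerate}
\item There is a covariant channel $B(H_u)\to B(H_v)$.
\item There is a covariant TP linear map $B(H_u)\to B(H_v)$.
\item For each irreducible $\alpha\subseteq u$ there is an irreducible $\beta\subseteq v$ with $\alpha\preceq\beta$.
\end{enumerate}
If $v$ is irreducible, the map in {\rm(2)} is unique, and is therefore automatically CP. In particular, for $\alpha,\beta\in\Irr(\QG)$, the set $\Ch_\QG(\alpha,\beta)$ is a single point if $\alpha\preceq\beta$ and is empty otherwise.
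\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2) and let $\alpha\subseteq u$ be irreducible. By Lemma \ref{lem-T} and Proposition \ref{prop-inj},
\[B(H_\alpha)\cong\R_\alpha\subseteq\R_v=\sum_{\beta\subseteq v}\R_\beta.\]
So the top component of $B(H_\alpha)$, which is $2k$ for $\alpha=k$ and $x\bar x$ for $\alpha=x$, occurs in some $B(H_\beta)$. By \eqref{eq-types} this means $\alpha\preceq\beta$.

Assume (3). Choose isometries $a_j\in\Hom(\alpha_j,u)$ with $\sum_ja_ja_j^*=1$, and isometries $b_j\in\Hom(\beta_j,v)$, where $\alpha_j\preceq\beta_j$ are irreducible. Proposition \ref{prop-exist} provides covariant channels $\Phi_j$ from $\alpha_j$ to $\beta_j$. Then $X\mapsto\sum_jb_j\Phi_j(a_j^*Xa_j)b_j^*$ is a covariant channel.

Uniqueness follows from Lemma \ref{lem-T}(1) and Proposition \ref{prop-inj}.
\end{proof}

\section{Covariant channels for $q$-deformations}

Throughout this section $\QG=G_q$ with $0<q<1$. In higher rank a single irreducible representation no longer separates the random walk from infinity, so we need different arguments.

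\subsection{Outputs far from the walls}

Both of the following lemmas come from comparing the two limits in \eqref{eq-ratios}. Fix a dominant weight $\lambda$. For $\mu\gg0$, choose an isometry $w_\mu\in\Hom(u^\mu,u^\lambda\otimes u^{\mu-\lambda})$ and define a unital covariant CP map
\[\Gamma_\mu:B(H_\lambda)\to B(H_\mu),\qquad\Gamma_\mu(X)=w_\mu^*(X\otimes1)w_\mu.\]
Maps of this kind are used to build boundaries in \cite{VV07,BGN25}.

\begin{lem}\label{lem-limit}
As $\mu\to\infty$, the states $\tr\circ\,\Gamma_\mu$ converge to a state $\omega$ on $B(H_\lambda)$ whose kernel contains no non-zero subcomodule.
\end{lem}

\begin{proof}
The density matrix of $\tr\circ\,\Gamma_\mu$ is $D_\mu=n_\mu^{-1}(\id\otimes\Tr)(w_\mu w_\mu^*)$. By \eqref{eq-left} and \eqref{eq-ratios},
\[\Tr(D_\mu Q_\lambda^{-1})=\frac{d_\mu}{d_{\mu-\lambda}}\cdot\frac{n_{\mu-\lambda}}{n_\mu}\longrightarrow q^{-2(\lambda,\rho)}.\]
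The limit is the largest eigenvalue of $Q_\lambda^{-1}$. This eigenvalue is simple, and the corresponding basis vector $e$ is a highest or a lowest weight vector. Hence $D_\mu$ tends to the projection onto $\Comp e$, and $\omega(X)=\la e,Xe\ra$.

Now $\omega(X)$ is a fixed non-zero multiple of $\la e\otimes e,J_\lambda X\ra$. The weight of $e$ in $H_{\bar\lambda}$ is the negative of its weight in $H_\lambda$, so $e\otimes e$ is cyclic in $\lambda\otimes\bar\lambda$. A subrepresentation orthogonal to it is therefore zero.
\end{proof}

\begin{lem}\label{lem-approx}
For each representation $u$ there are $c>0$ and maps $\Theta_\mu\in\Cov(u,\mu)$, defined for $\mu\gg0$, such that $Z_{\Theta_\mu}\ge c1$ and $\tr\circ\,\Theta_\mu\to\Tr$ as $\mu\to\infty$.
\end{lem}

\begin{proof}
Let $m_\nu$ be the weight multiplicities of $\bar u$. Let $p_\nu\in\End(\bar u\otimes\mu)$ be the projection onto the $m_\nu$ copies of $\mu+\nu$ in \eqref{eq-stable}. Put
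\[y_\nu=d_{\mu+\nu}/d_\mu,\qquad Y_\mu=\sum_\nu y_\nu p_\nu.\]
By \eqref{eq-ratios}, the norms of $Y_\mu$ and $Y_\mu^{-1}$ are bounded for $\mu\gg0$.

Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm for $\Tr\otimes\tr$. Since $Q_{\bar u}^{-1}=Q_u$, formula \eqref{eq-left} gives $(\Tr\otimes\tr)(p_\nu(Q_u\otimes1))=m_\nu y_\nu$. Therefore
\[\|Y_\mu-Q_u\otimes1\|_2^2=\sum_\nu m_\nu y_\nu^2\frac{n_{\mu+\nu}}{n_\mu}-2\sum_\nu m_\nu y_\nu^2+\Tr Q_u^2.\]
Both sums tend to $\sum_\nu m_\nu q^{-4(\nu,\rho)}$. This equals $\Tr Q_u^2$, since the $m_\nu$ are invariant under the Weyl group and its longest element sends $\rho$ to $-\rho$. So $\|Y_\mu-Q_u\otimes1\|_2\to0$. Multiplying by $Y_\mu^{-1}$ on the left and by $Q_u^{-1}\otimes1$ on the right gives $\|Y_\mu^{-1}-Q_u^{-1}\otimes1\|_2\to0$. Thus $(\id\otimes\tr)(Y_\mu^{-1})\to Q_u^{-1}$, and the maps defined by $Z_{\Theta_\mu}=Y_\mu^{-1}$ have the required properties.
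\end{proof}

\begin{thm}\label{thm-deep}
Let $0<q<1$ and let $u$ be a representation of $G_q$. For all $\mu\gg0$ there is exactly one covariant TP linear map $\Phi:B(H_u)\to B(H_\mu)$. It is CP, and $Z_\Phi$ is invertible. In particular, $\Ch_{G_q}(u,\mu)$ is a single point.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the space of linear functionals on $B(H_u)$ that are invariant under the maximal torus. It contains $\Tr$, and it contains $\tr\circ\,\Phi$ for every covariant $\Phi$ defined on $B(H_u)$. By \eqref{eq-stable},
\begin{equation}\label{eq-dim}
\dim\Cov(u,\mu)=\dim\End(\bar u\otimes\mu)=\sum_\nu m_\nu^2=\dim\mathcal L\qquad(\mu\gg0).
\end{equation}
Fix a weight $\lambda$ for which \eqref{eq-dim} holds, and consider the linear maps
\[\Lambda_\mu:\Cov(u,\lambda)\to\mathcal L,\qquad\Psi\mapsto\tr\circ\,\Gamma_\mu\circ\Psi.\]
By Lemma \ref{lem-limit} they converge to $\Psi\mapsto\omega\circ\Psi$. This limit is injective, because the range of $\Psi$ is a subcomodule, and it is bijective by \eqref{eq-dim}. Hence, for $\mu\gg0$, the maps $\Lambda_\mu$ are bijective with uniformly bounded inverses.

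It follows that $\Phi\mapsto\tr\circ\,\Phi$ maps $\Cov(u,\mu)$ onto $\mathcal L$. By \eqref{eq-dim} it is bijective. So there is exactly one TP element $\Phi_\mu\in\Cov(u,\mu)$. Since $Z_{\Phi_\mu}^*$ also satisfies \eqref{eq-TP}, uniqueness shows that $Z_{\Phi_\mu}$ is self-adjoint.

Take $\Theta_\mu$ and $c$ from Lemma \ref{lem-approx}, and put $\Psi_\mu=\Lambda_\mu^{-1}(\Tr-\tr\circ\,\Theta_\mu)$. Then $\Psi_\mu\to0$ in the fixed finite dimensional space $\Cov(u,\lambda)$. By uniqueness, $n_\mu\Phi_\mu=\Theta_\mu+\Gamma_\mu\Psi_\mu$. As $\Gamma_\mu$ is completely contractive,
\[n_\mu Z_{\Phi_\mu}=Z_{\Theta_\mu}+(\id\otimes\Gamma_\mu)(Z_{\Psi_\mu})\ge(c-\|Z_{\Psi_\mu}\|)1,\]
and the right-hand side is strictly positive for $\mu\gg0$.
\end{proof}

\subsection{Arbitrary irreducible outputs}

Covariance and preservation of the trace together force the conservation of many other quantities. The proof uses the cyclicity argument familiar from traces of intertwiners, see \cite{EK94}.

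\begin{lem}\label{lem-conserve}
Let $y=E_{i_1}\cdots E_{i_k}$ with $k\ge0$.
\begin{enumerate}
\item If $\Tr$ vanishes on a subcomodule $N\subseteq B(H_u)$, then $\Tr(X\pi_u(y))=0$ for all $X\in N$.
\item If $\Phi\in\Cov(u,v)$ is TP, then $\Tr(\Phi(X)\pi_v(y))=\Tr(X\pi_u(y))$ for all $X\in B(H_u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $k$, the case $k=0$ being the hypothesis. Write $y=E_iy'$ and $\nu=\alpha_{i_1}+\dots+\alpha_{i_k}$. For $X\in N$, the induction hypothesis and \eqref{eq-action} give
\[0=\Tr((E_i\triangleright X)y')=\Tr(Xy'E_i)-q^{-(\alpha_i,\nu)}\Tr(XE_iy').\]
So moving the first letter $E_i$ of a word of length $k$ and weight $\nu$ to its end multiplies the trace by $q^{-(\alpha_i,\nu)}$. After $k$ such moves we get $\Tr(Xy)=q^{-(\nu,\nu)}\Tr(Xy)$. Since $(\nu,\nu)>0$, the trace is zero.

(2) Apply (1) to $\{X\oplus(-\Phi(X)):X\in B(H_u)\}\subseteq B(H_{u\oplus v})$.
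\end{proof}

We need two published results. First, the module of highest weight $\mu$ has a form in which the $E_i$ and $F_i$ are matrices over $\mathbb Q[t,t^{-1}]$. It specializes to $\pi_\mu$ at $t=q$, and to the irreducible $\mathfrak g$-module with its Chevalley generators at $t=1$ \cite{L88}. Second, $U(\mathfrak g)$ is generated as a module over its centre by the powers $x^k$, $k\ge0$, of the nilpotent elements $x\in\mathfrak g$ \cite[Theorem 21]{K63}.

\begin{thm}\label{thm-generic}
For each dominant weight $\mu$ there is a finite set $S_\mu$ of algebraic numbers with the following property. If $q\in(0,1)\setminus S_\mu$, then for every representation $u$ of $G_q$ there is at most one covariant TP linear map $B(H_u)\to B(H_\mu)$. In particular, for transcendental $q$, every set $\Ch_{G_q}(u,\mu)$ is empty or a single point.
\end{thm}

\begin{proof}
By Lemma \ref{lem-T} it is enough to show that $T_\mu$ is injective. If $\ker T_\mu\ne0$, it contains a lowest weight vector $X\ne0$. By \eqref{eq-action} and Lemma \ref{lem-conserve}(1),
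\begin{equation}\label{eq-system}
F_iX=XF_i\ \text{ for all }i,\qquad\Tr(XE_{i_1}\cdots E_{i_k})=0\ \text{ for all words, }k\ge0.
\end{equation}
Long words act as zero, so this is a finite linear system in $X$ with coefficients in $\mathbb Q[t,t^{-1}]$, evaluated at $t=q$. We claim that it has only the zero solution at $t=1$. Then some minor of size $n_\mu^2$ is a non-zero element of $\mathbb Q[t,t^{-1}]$, and we can take $S_\mu$ to be its set of roots.

Let $X$ be a solution at $t=1$, and let $\pi$ be the classical representation. Let $\mathfrak n^+\subseteq\mathfrak g$ be the subalgebra generated by the $E_i$. In the complex group $G_\Comp$, let $B^+$ be the corresponding Borel subgroup and $N^-$ the opposite unipotent subgroup. Then $X$ commutes with $\pi(N^-)$, and $\Tr(X\pi(x)^k)=0$ for $x\in\mathfrak n^+$ and $k\ge0$. Since $B^+$ normalizes $\mathfrak n^+$, the function
\[g\mapsto\Tr\big(X\pi(g)\pi(x)^k\pi(g)^{-1}\big)\]
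vanishes on $N^-B^+$, which is dense in $G_\Comp$. Every nilpotent element is conjugate into $\mathfrak n^+$, so $\Tr(X\pi(x)^k)=0$ for all nilpotent $x$. The centre of $U(\mathfrak g)$ acts by scalars, so by Kostant's theorem these operators $\pi(x)^k$ span $\pi(U(\mathfrak g))$, the full matrix algebra. Hence $X=0$.
\end{proof}

\begin{rem}
By Theorem \ref{thm-monoidal}, Theorems \ref{thm-deep} and \ref{thm-generic} also hold for the twists of $G_q$ by unitary dual $2$-cocycles. For $SU_q(2)$ one can take $S_\mu=\emptyset$, by Theorem \ref{thm-free}. We have not been able to decide whether this is so in higher rank.
\end{rem}

\section{Examples}

\subsection{The channels for $SU_q(2)$}\label{sec-su2}

For $k\le l$, let $\Phi_{k,l}$ be the unique covariant channel from $u^k$ to $u^l$. By \eqref{eq-action}, $\pi_k(F)^j$ is a lowest weight vector of the component $u^{2j}$ of $B(H_k)$, for $0\le j\le k$. A covariant map sends it to a multiple of $\pi_l(F)^j$, and is determined by these multiples. Lemma \ref{lem-conserve}(2) with $y=E^j$ gives
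\[\Phi_{k,l}\big(\pi_k(F)^j\big)=\frac{\tau_j(k)}{\tau_j(l)}\,\pi_l(F)^j,\]
where
\[\tau_j(k)=\Tr\pi_k(F^jE^j)=\sum_{\substack{a,b\ge0\\a+b=k-j}}\frac{[a+j]!\,[b+j]!}{[a]!\,[b]!}.\]

There are $k+1$ CG-maps $\Phi_\gamma$ from $u^k$ to $u^l$, with environments $\gamma=l-k,l-k+2,\dots,l+k$. We claim that for $k<l$ all coefficients in $\Phi_{k,l}=\sum_\gamma a_\gamma\Phi_\gamma$ are strictly positive. For $1\le k<l$, take isometries $v_\pm\in\Hom(u^{k\pm1},u^k\otimes u^1)$ and put $A_\pm(X)=\frac12v_\pm^*(X\otimes1)v_\pm$. Uniqueness gives
\[\Phi_{k,l}=\Phi_{k+1,l}A_++\Phi_{k-1,l}A_-.\]
Iterating on the second term, we find a non-zero covariant CP map $\varphi:B(H_k)\to\Comp$ such that $\Phi_{k,l}-\Phi_{0,l}\varphi$ is CP. Now $Z_\varphi$ is a positive scalar by irreducibility, and $\Phi_{0,l}(1)=\frac1{l+1}1$. So $Z_{\Phi_{k,l}}$ is invertible, which proves the claim.

\subsection{A cube of covariant channels}

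Without the Kac type assumption, $\Ch_\QG(\alpha,\beta)$ need not be a simplex even when $\bar\alpha\otimes\beta$ is multiplicity-free. Let $\QG=SU_q(2)\times SU(2)$ and $1\le k<l$. Let $\alpha$ and $\beta$ be the outer tensor products of $u^k$ and $u^l$ with the fundamental representation of $SU(2)$, and let $\Psi_0,\Psi_2$ be the two CG-channels of this fundamental representation. The covariant CP maps from $\alpha$ to $\beta$ are
\[\sum_\gamma\Phi_\gamma\otimes(b_\gamma\Psi_0+c_\gamma\Psi_2),\qquad b_\gamma,c_\gamma\ge0.\]
Such a map is TP if and only if $\sum_\gamma(b_\gamma+c_\gamma)\Phi_\gamma$ is TP. This means $b_\gamma+c_\gamma=a_\gamma$ for all $\gamma$, with $a_\gamma>0$ as in Section \ref{sec-su2}. Thus $\Ch_\QG(\alpha,\beta)$ is affinely isomorphic to $[0,1]^{k+1}$. It has $2^{k+1}$ extreme points, while there are $2(k+1)$ CG-maps.

\subsection{An obstruction on a wall for $SU_q(3)$}

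In Theorem \ref{thm-deep} it is not enough that $\mu$ be large. Let $\varpi$ be the first fundamental weight of $SU(3)$. We show that for all $0<q<1$ and $N\ge2$ there is no covariant TP map $\Phi:B(H_\varpi)\to B(H_{N\varpi})$.

The space $H_{N\varpi}$ has a basis $x^m$, indexed by triples $m$ of non-negative integers with sum $N$, such that
\[E_ix^m=[m_{i+1}]x^{m+\varepsilon_i-\varepsilon_{i+1}},\qquad F_ix^m=[m_i]x^{m-\varepsilon_i+\varepsilon_{i+1}}.\]
The operator $X_Nx^m=[m_1]x^{m-\varepsilon_1+\varepsilon_3}$ commutes with $F_1$ and $F_2$. It is thus a lowest weight vector of the adjoint representation, which occurs once in $B(H_{N\varpi})$. So $\Phi(X_1)=cX_N$ for some scalar $c$. The number
\[\Tr(X_NE_2E_1)=\sum_m[m_1+1][m_2][m_3]\]
is zero for $N=1$ and positive for $N\ge2$. Lemma \ref{lem-conserve}(2) forces $c=0$. The same lemma then gives $\Tr(X_1E_1E_2)=0$, whereas this trace equals $1$.

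\begin{thebibliography}{BCLY20}

\bibitem[AN14]{AN14} M. Al Nuwairan, {\em The extreme points of $SU(2)$-irreducibly covariant channels}, Internat. J. Math. 25 (2014).

\bibitem[B96]{B96} T. Banica, {\em Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996).

\bibitem[B97]{B97} T. Banica, {\em Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997).

\bibitem[B02]{B02} T. Banica, {\em Quantum groups and Fuss-Catalan algebras}, Comm. Math. Phys. 226 (2002).

\bibitem[BGN25]{BGN25} S. Bhattacharjee, O. Giselsson and S. Neshveyev, {\em Cartan subproduct systems}, arXiv:2512.17690.

\bibitem[Bi91]{Bi91} P. Biane, {\em Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields 89 (1991).

\bibitem[BCLY20]{BCLY20} M. Brannan, B. Collins, H. H. Lee and S.-G. Youn, {\em Temperley-Lieb quantum channels}, Comm. Math. Phys. 376 (2020).

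\bibitem[C75]{C75} M.-D. Choi, {\em Completely positive linear maps on complex matrices}, Linear Algebra Appl. 10 (1975).

\bibitem[DA04]{DA04} G. M. D'Ariano, {\em Extremal covariant quantum operations and positive operator valued measures}, J. Math. Phys. 45 (2004).

\bibitem[EK94]{EK94} P. Etingof and A. Kirillov, Jr., {\em Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. 1 (1994).

\bibitem[I02]{I02} M. Izumi, {\em Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. 169 (2002).

\bibitem[INT06]{INT06} M. Izumi, S. Neshveyev and L. Tuset, {\em Poisson boundary of the dual of $SU_q(n)$}, Comm. Math. Phys. 262 (2006).

\bibitem[K63]{K63} B. Kostant, {\em Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[LY20]{LY20} H. H. Lee and S.-G. Youn, {\em Quantum channels with quantum group symmetry}, arXiv:2007.03901.

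\bibitem[L88]{L88} G. Lusztig, {\em Quantum deformations of certain simple modules over enveloping algebras}, Adv. Math. 70 (1988).

\bibitem[MT25]{MT25} L. Man\v{c}inska and E. Theil, {\em Classification and implementation of unitary-equivariant and permutation-invariant quantum channels}, arXiv:2510.08154.

\bibitem[MSD17]{MSD17} M. Mozrzymas, M. Studzi\'nski and N. Datta, {\em Structure of irreducibly covariant quantum channels for finite groups}, J. Math. Phys. 58 (2017).

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[VV07]{VV07} S. Vaes and R. Vergnioux, {\em The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007).

\bibitem[V21]{V21} D. Verdon, {\em A covariant Stinespring theorem}, arXiv:2108.09872.

\bibitem[V24]{V24} D. Verdon, {\em Entanglement-symmetries of covariant channels}, Quantum 8 (2024), 1272.

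\bibitem[W98]{W98} S. Wang, {\em Quantum symmetry groups of finite spaces}, Comm. Math. Phys. 195 (1998).

\end{thebibliography}

\end{document}
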